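\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\co}[1]{[#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1]}

\title{Weak Solutions to the Continuous Coagulation Equation\\ with Multiple Fragmentation and Shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vskip 8pt
\begin{quote}
{\small {\bf Abstract} Global weak solutions to the continuous coagulation equation with multiple fragmentation are constructed under hypotheses which allow the selection rate to blow up at the origin, or to grow arbitrarily fast at infinity. No uniform integrability is required of the fragments of small particles. For the fragmentation kernels $(\alpha+2)x^\alpha y^{\gamma-\alpha-1}$, $\alpha>-2$, and coagulation kernels bounded by $k(1+x)^\mu(1+y)^\mu$, $\mu<1$, the existence problem is solved completely: non-zero solutions with finite number and volume exist if and only if either $\gamma\ge0$ and $\alpha>-1$, or $\gamma<-1$. In the latter range the solutions constructed here lose matter from the initial time on.}
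\end{quote}

\noindent{\bf Keywords:} Coagulation; Multiple fragmentation; Shattering; Existence; Non-existence; Weak compactness
\vskip 10pt\hrule

\section{Introduction}

We consider the continuous coagulation and multiple fragmentation equation
\begin{align}\label{cfe}
\frac{\partial f(x,t)}{\partial t}={}&\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\,dy-\int_0^\infty K(x,y)f(x,t)f(y,t)\,dy\nonumber\\
&+\int_x^\infty\Gamma(y,x)f(y,t)\,dy-S(x)f(x,t),
\end{align}
with
\begin{equation}\label{in}
f(x,0)=f_0(x)\ge0 .
\end{equation}
The unknown $f(x,t)$ is the number density of particles of volume $x>0$ at time $t\ge0$. Two particles of volumes $x$ and $y$ merge at the rate $K(x,y)$, and a particle of volume $y$ produces fragments of volume $x<y$ at the rate $\Gamma(y,x)$. The selection rate $S$ and the breakage function $b$ are related to $\Gamma$ by
\begin{equation}\label{S}
S(y)=\int_0^y\frac xy\,\Gamma(y,x)\,dx,\qquad \Gamma(y,x)=S(y)b(x,y),
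\end{equation}
so that each breakage event preserves volume. The model case is the family of McGrady and Ziff \cite{MZ},
\begin{equation}\label{power}
\Gamma(y,x)=(\alpha+2)\,x^\alpha y^{\gamma-\alpha-1}\ \ (0<x<y),\qquad S(y)=y^\gamma,\qquad \alpha>-2,\ \gamma\in\mathbb R .
\end{equation}
When $K=0$ and $\gamma<0$, matter is lost to particles of volume zero, or dust \cite{Fil,Haas,MZ}. This is called shattering.

Existence for \eqref{cfe}--\eqref{in} goes back to Melzak \cite{Mel} for bounded kernels. Unbounded kernels were treated by Stewart \cite{Ste} for binary fragmentation, and in \cite{GKW,L00} for multiple fragmentation with $\Gamma$ bounded near the origin. Our starting point is the theorem of Giri, Lauren\c cot and Warnecke \cite[Theorem 1.2]{GLW}. It gives a global weak solution with finite number and volume when
\begin{equation}\label{glw}
K(x,y)\le k(1+x)^\mu(1+y)^\mu,\qquad \Gamma(y,x)\le k(R)\,y^\theta\quad(x<R<y,\ R\ge1)
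\end{equation}
with $\mu,\theta\in\co{0,1}$, the number of fragments and $S$ are bounded on bounded sets, and the functions $\Gamma(y,\cdot)$, $0<y<R$, are uniformly integrable for each $R$. For \eqref{power} this requires $0<\gamma<\alpha+2$, and \cite[Remark 1.4]{GLW} singles out the constraint $\gamma>0$ as the one likely to be hard to remove.

Several extensions have been obtained since, and we refer to \cite{BLL} for a general account. Coagulation kernels which are singular at the origin are allowed in \cite{Bar,CW}, with $S$ growing at most linearly. Fast growth of $S$ is known to be admissible when $K$ grows at most linearly \cite{L18,LM}, or when fragmentation dominates coagulation \cite{BL,dC,ELMP}; see \cite{L19} for the balanced case. Infinitely many fragments, that is $\alpha\le-1$, are handled in \cite{L18,L19} provided $K$ and $S$ vanish at the origin. In these results $S$ is bounded near the origin. Singular coefficients have also been studied for measure-valued solutions, whose number of particles may be infinite: see Fournier and Giet \cite{FG} for a probabilistic study of small particles, and Ca\~nizo \cite{Can} for coagulation kernels with two-sided homogeneous bounds. We know of no existence result in the class of \cite{GLW} which combines coagulation with shattering.

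In this paper we prove such a result, as part of a general existence theorem containing that of \cite{GLW}, and we show that it is optimal for \eqref{power}. We fix a real number $p\le1$ and put
\[
w(x)=x^p+x .
\]
The setting of \cite{GLW} is $p=0$. Negative values of $p$ allow singular coagulation kernels, and positive values are suited to kernels which vanish at the origin.

\begin{hyp}\label{hyp}
Below, $k(R)$ denotes a positive constant depending on $R\ge1$.
\begin{itemize}
\item[(A1)] $K$ is non-negative, measurable and symmetric on $\oo{0,\infty}^2$, and $K(x,y)\le k(R)\,x^p$ for $0<x\le y\le R$.

\item[(A2)] $\Gamma$ is non-negative and measurable, $\Gamma(y,x)=0$ for $x>y$, and the function $S$ given by \eqref{S} is bounded on compact subsets of $\oo{0,\infty}$.

\item[(A3)] One of the following two conditions holds. We put $q=p$ in case (a) and $q=1$ in case (b).
\begin{itemize}
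\item[(a)] $\displaystyle\int_0^yx^p\,\Gamma(y,x)\,dx\le\big(S(y)+k(R)\big)y^p$ for $0<y<R$.
\item[(b)] $p<1$, and there are $\beta>1-p$ and $c_0,k_0>0$ such that
\begin{align*}
&S(y)\le k_0y^{-\beta}\quad\text{and}\quad\int_0^yx(y-x)\Gamma(y,x)\,dx\ge c_0y^{2-\beta}&&\text{for }0<y<1,\\
&\int_0^1x\,\Gamma(y,x)\,dx+\sup_{0<x<1}x^{1-p}K(x,y)\le k_0y&&\text{for }y\ge1 .
\end{align*}
\end{itemize}

\item[(A4)] There are $k_1>0$ and a non-decreasing function $h:\oo{0,\infty}\to\co{0,\infty}$, vanishing on $\oc{0,1}$, such that $V(x)=xh(x)$ satisfies
\[
K(x,y)\big[V(x+y)-V(x)-V(y)\big]\le k_1\big[w(x)y+xV(y)\big],\qquad 0<x\le y .
\]
We put
\[
D(y)=\int_0^yx\big[h(y)-h(x)\big]\Gamma(y,x)\,dx,\qquad W(y)=y+V(y)+D(y).
\]

\item[(A5)] For each $R\ge1$,
\[
\lim_{y\to\infty}\frac1{W(y)}\Big(\sup_{1/R\le x\le R}K(x,y)+\int_0^Rx^q\,\Gamma(y,x)\,dx\Big)=0 .
\]

\item[(A6)] For all $r>R\ge1$,
\[
\lim_{\lambda\to\infty}\ \sup_{R<y<r}\int_0^R\big(x^q\,\Gamma(y,x)-\lambda\big)_+dx=0 .
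\]
\end{itemize}
\end{hyp}

The choice $h=0$ is always possible in (A4), and a larger $h$ makes (A5) weaker. Case (b) of (A3) is the shattering case.

We work in the Banach space $X_p=L^1(\oo{0,\infty},w(x)dx)$, with positive cone $X_p^+$, and write
\[
\|g\|=\int_0^\infty w(x)|g(x)|\,dx,\qquad M_m(g)=\int_0^\infty x^mg(x)\,dx .
\]
Our main result is as follows.

\begin{thm}\label{main}
Assume (A1)--(A6), and let $f_0\in X_p^+$ be such that $Vf_0\in L^1\oo{0,\infty}$. Then \eqref{cfe}--\eqref{in} has a weak solution $f$ on $\co{0,\infty}$, which is bounded in $X_p$ on bounded time intervals and satisfies
\[
M_1(f(t))\le M_1(f_0),\qquad t\ge0 .
\]
If (A3)(a) holds, $p<1$ and $h$ is unbounded, then $M_1(f(t))=M_1(f_0)$ for all $t\ge0$.
\end{thm}

The notion of solution is that of \cite{GLW,Ste}, with $X_p$ in place of $X_0$.

\begin{defn}\label{def}
Let $T\in\oc{0,\infty}$. A weak solution of \eqref{cfe}--\eqref{in} on $\co{0,T}$ is a non-negative measurable function $f$, with $f(t)\in X_p^+$ for every $t\in\co{0,T}$, such that for a.e.\ $x>0$ and all $t\in\co{0,T}$:
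\begin{itemize}
\item[(i)] $f(x,\cdot)$ is continuous on $\co{0,T}$;
\item[(ii)] $\displaystyle\int_0^t\!\!\int_0^\infty\big[K(x,y)+\Gamma(y,x)\big]f(y,s)\,dy\,ds<\infty$;
\item[(iii)] $f(x,t)-f_0(x)$ equals the integral over $[0,t]$ of the right-hand side of \eqref{cfe}.
\end{itemize}
\end{defn}

Let us turn to examples. Take first $p=0$ and $h=0$. Then \eqref{glw} gives the bound in (A1), as well as (A5) and (A6), while (A3)(a) holds as soon as $S$ and the number of fragments are bounded on bounded sets. Hence Theorem~\ref{main} contains \cite[Theorem 1.2]{GLW}, and shows that the uniform integrability hypothesis (H5) of that theorem can be deleted.

Consider next homogeneous breakage functions,
\begin{equation}\label{homog}
\Gamma(y,x)=\frac{S(y)}y\,B\Big(\frac xy\Big)\ \ (0<x<y),\qquad \int_0^1zB(z)\,dz=1,
\end{equation}
where $S$ and $B$ are non-negative and measurable. Let $p<1$ and $m=\max\{p,0\}$. We consider two classes of coagulation kernels,
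\begin{itemize}
\item[(K1)] $K(x,y)\le k_2\,x^{-m}w(x)\,y$ for $y\ge\max\{x,1\}$, and $K(x,y)/y\to0$ as $y\to\infty$, uniformly for $x$ in compact subsets of $\oo{0,\infty}$;
\item[(K2)] $K(x,y)\le k_2\,y$ for $y\ge\max\{x,1\}$;
\end{itemize}
and two classes of selection rates,
\begin{itemize}
\item[(S1)] $S$ is bounded on $\oo{0,R}$ for each $R$, and $\int_0^1z^pB(z)\,dz<\infty$;
\item[(S2)] $S$ is bounded on $\co{1,\infty}$ and, for some $\beta>1-p$, the function $y^\beta S(y)$ lies between two positive constants on $\oo{0,1}$.
\end{itemize}

\begin{cor}\label{cor}
Let $p<1$. Let $K$ satisfy (A1) and one of (K1), (K2), and let $\Gamma$ be given by \eqref{homog} and satisfy one of (S1), (S2). Then, for every $f_0\in X_p^+$, the problem \eqref{cfe}--\eqref{in} has a weak solution on $\co{0,\infty}$. Under (K2) and (S1) it has one which conserves the total volume.
\end{cor}

For $p=0$, the class (K1) contains all the coagulation kernels in \eqref{glw}, including gelling ones. They may thus be combined with any integrable $B$ and any $S$ which is bounded on bounded sets, with neither an upper nor a lower bound on its growth. The singular coagulation kernels of \cite{CW} belong to (K1) with $p<0$. For $p\in\oo{0,1}$ and $B(z)=(\alpha+2)z^\alpha$ with $-1-p<\alpha\le-1$, volume-conserving solutions are constructed under (A1) and (K2) in \cite[Theorem 1.1]{L18}. That result assumes in addition that $S(x)=O(x^{p+\alpha+1})$ at the origin and that $x\ln\ln(x+5)f_0(x)$ is integrable. Corollary~\ref{cor} needs neither condition.

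For the kernels \eqref{power} we obtain a complete answer.

\begin{thm}\label{sharp}
Let $p\in\co{0,1}$, let $K$ satisfy (A1) and one of (K1), (K2), and let $\Gamma$ be given by \eqref{power}. Let $f_0\in X_p^+$, $f_0\ne0$.
\begin{itemize}
\item[(i)] If $\gamma\ge0$ and $\alpha>-1-p$, then \eqref{cfe}--\eqref{in} has a weak solution on $\co{0,\infty}$.
\item[(ii)] If $\gamma<p-1$, then, for every $\alpha>-2$, it has a weak solution on $\co{0,\infty}$ such that $M_1(f(t))<M_1(f_0)$ for all $t>0$.
\item[(iii)] In all other cases there is no $T>0$ for which it has a weak solution on $\co{0,T}$.
\end{itemize}
\end{thm}

In particular, in the setting of \cite{GLW}, the exact range of existence is
\[
\{\gamma\ge0,\ \alpha>-1\}\ \cup\ \{\gamma<-1,\ \alpha>-2\}.
\]
Much of part (i) is covered by the works quoted above. To our knowledge, parts (ii) and (iii) are new in the presence of coagulation.

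\begin{rmk}
The threshold $\gamma=p-1$ can be guessed as follows. A constant flux of volume towards the origin corresponds to $f\sim x^{-2-\gamma}$, a behaviour seen for $K=0$ in the explicit solutions of \cite{MZ}, and $x^{p-2-\gamma}$ is integrable at the origin exactly when $\gamma<p-1$. Part (iii) shows that the condition $\beta>1-p$ in (A3)(b) cannot be relaxed when $p\ge0$. It does not exclude solutions in a weaker sense which leave $X_p$. We also point out that Theorem~\ref{main} does not cover all the product kernels of \cite{L00}.
\end{rmk}

The proof of Theorem~\ref{main} follows the weak compactness method of \cite{Ste}. The term $D$ measures the dissipation due to fragmentation, and its use for large volumes is inspired by \cite{dC,ELMP,L18}. The new arguments concern small volumes. After truncating the equation in Section~\ref{s:app}, we compare its solutions with the linear fragmentation semigroup in Section~\ref{s:lin}. In the shattering case we show that this semigroup is bounded for the weight $x^p$, and that it gains this weight at the price of an integrable singularity in time. In Section~\ref{s:wk} this yields the bound in $X_p$, and weak compactness follows from a Gronwall argument for a measure of weak non-compactness in the sense of De Blasi \cite{DB}. The passage to the limit occupies Sections~\ref{s:eq}--\ref{s:ex}. Corollary~\ref{cor} and Theorem~\ref{sharp} are proved in Section~\ref{s:hom}.

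\section{Existence}

Throughout this section the assumptions of Theorem~\ref{main} are in force, and $\varrho=M_1(f_0)$. Integrals without limits are taken over $\oo{0,\infty}$ with respect to the volume. The letter $C$ denotes constants which may depend on the kernels, $p$, $h$ and $f_0$, but not on the truncation parameter $n$. Further dependence is indicated.

\subsection{Approximating equations}\label{s:app}

Write the right-hand side of \eqref{cfe} as $Q(f)$, where $Q=Q_1-Q_2-Q_3+Q_4$ and
\begin{align*}
Q_1(g)(x)&=\int_0^{x/2}K(y,x-y)g(y)g(x-y)\,dy,& Q_2(g)&=g\,\Lambda(g),\\
Q_4(g)(x)&=\int_x^\infty\Gamma(y,x)g(y)\,dy,& Q_3(g)&=Sg,
\end{align*}
with $\Lambda(g)(x)=\int_0^\infty K(x,y)g(y)\,dy$. If $l\le1$ and $0<y<x/2$, then $x^l\le2(x-y)^l$. Hence (A1) gives, for $g\ge0$,
\begin{equation}\label{conv}
x^lQ_1(g)(x)\le2k(R)\int_0^{x/2}y^pg(y)\,(x-y)^lg(x-y)\,dy,\qquad 0<x<R,\quad l\le1 .
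\end{equation}
In both cases of (A3) we have
\begin{equation}\label{qmom}
\int_0^yx^q\,\Gamma(y,x)\,dx\le\big(S(y)+k(R)\big)y^q,\qquad0<y<R .
\end{equation}
We call a measurable function $\vartheta$ \emph{admissible} if $x^{-q}\vartheta(x)$ is bounded on $\oo{0,R}$ for each $R$. For such a function we set
\[
\tilde\vartheta(x,y)=\vartheta(x+y)-\vartheta(x)-\vartheta(y),\qquad
F\vartheta(y)=\int_0^y\Big(\frac{\vartheta(x)}x-\frac{\vartheta(y)}y\Big)x\,\Gamma(y,x)\,dx .
\]

For $R>1$ let $I_R=\oo{1/R,R}$. For each integer $n\ge2$ we consider
\begin{equation}\label{app}
\partial_tf^n=\one_{I_n}Q(f^n),\qquad f^n(0)=\one_{I_n}f_0 .
\end{equation}
Thus $f^n$ vanishes outside $I_n$, and particles which leave $I_n$ are discarded. The kernel $K$ is bounded on $I_n^2$, the rate $S$ is bounded on $I_n$, and $\int_{I_n}\Gamma(y,x)\,dx\le nyS(y)$. The map $g\mapsto\one_{I_n}Q(g)$ is therefore Lipschitz continuous on each ball of $L^1(I_n)$, and it preserves non-negativity on that ball once a large multiple of $g$ is added. Picard iteration gives a unique non-negative maximal solution, of class $C^1$ with values in $L^1(I_n)$. By Fubini's theorem, for admissible $\vartheta$,
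\begin{equation}\label{id}
\frac d{dt}\int\vartheta f^n+\int\vartheta\,\ell^n=\iint_{x<y}K\tilde\vartheta\,f^n(x)f^n(y)\,dx\,dy+\int(F\vartheta)f^n,
\end{equation}
where $\ell^n=(1-\one_{I_n})\big(Q_1(f^n)+Q_4(f^n)\big)\ge0$. The choice $\vartheta(x)=x$ gives
\begin{equation}\label{mass}
M_1(f^n(t))+\int_0^tM_1(\ell^n(s))\,ds=M_1(f^n(0))\le\varrho .
\end{equation}
In particular $f^n$ stays bounded in $L^1(I_n)$, and so it is defined for all $t\ge0$.

\subsection{The linear fragmentation equation}\label{s:lin}

For $R\ge1$ let $Y_R=L^1(\oo{0,R},x^qdx)$, with positive cone $Y_R^+$. Its elements are extended by zero. For $\eps\in\oo{0,R}$, the operator $Q_4-Q_3$ is bounded on $L^1\oo{\eps,R}$ and generates a positive semigroup there. Since $Q_4(g)(x)$ involves only the values of $g$ to the right of $x$, these semigroups are compatible with restriction as $\eps$ varies. They define a positive linear semigroup $(P_t)_{t\ge0}$ on the functions which are integrable on each $\oo{\eps,R}$.

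If $g\in Y_R^+$ and $\vartheta\ge0$ is admissible, then
\begin{equation}\label{lin}
\frac d{dt}\int_\eps^R\vartheta\,P_tg\,dx\le\int_\eps^R(F\vartheta)\,P_tg\,dx,
\end{equation}
the difference being the contribution of fragments smaller than $\eps$. Take $\vartheta(x)=x$ and $\vartheta(x)=x^q$, use \eqref{qmom}, and let $\eps\to0$. This gives the first two inequalities in
\begin{equation}\label{P}
M_1(P_tg)\le M_1(g),\qquad\|P_tg\|_{Y_R}\le e^{k(R)t}\|g\|_{Y_R},\qquad P_tg\ge e^{-tS}g,
\end{equation}
and the third follows from the positivity of $Q_4$. Dropping the term $-Q_2$ in \eqref{app} and applying Duhamel's formula in $L^1\oo{1/n,R}$, we find that, on $\oo{0,R}$,
\begin{equation}\label{duh}
f^n(t)\le P_t\big(\one_{\oo{0,R}}f_0\big)+\int_0^tP_{t-s}\big(G_R^n(s)+H_R^n(s)\big)\,ds,
\end{equation}
where
\[
G_R^n=\one_{\oo{0,R}}Q_1(f^n),\qquad H_R^n(x,s)=\one_{\oo{0,R}}(x)\int_R^\infty\Gamma(y,x)f^n(y,s)\,dy .
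\]

Assume now (A3)(b). For $\sigma>0$ and $0<x<y$ we have $y^\sigma-x^\sigma\ge\min\{\sigma,1\}\,y^{\sigma-1}(y-x)$. Consequently, with $c_\sigma=c_0\min\{\sigma,1\}$,
\begin{equation}\label{drift}
F(x^{1+\sigma})(y)\le-c_\sigma\,y^{1+\sigma-\beta},\qquad0<y<1 .
\end{equation}
Breakage produces the moment $M_p$ at an unbounded, possibly infinite, rate. The next lemma shows that the loss to dust compensates for this.

\begin{lem}\label{smooth}
Assume (A3)(b), take $R=1$, and put $a=(1-p)/\beta\in\oo{0,1}$. Then, for all $g\in Y_1^+$ and $t>0$,
\[
M_p(P_tg)\le C\int_0^1\min\{x^p,\,t^{-a}x\}\,g(x)\,dx .
\]
\end{lem}

\begin{proof}
By \eqref{lin} and \eqref{drift},
\begin{equation}\label{green}
c_\sigma\int_0^\infty M_{1+\sigma-\beta}(P_sg)\,ds\le M_{1+\sigma}(g),\qquad\sigma>0 .
\end{equation}
Take $\sigma=\beta$. Since $s\mapsto M_1(P_sg)$ is non-increasing, we get $c_\beta\tau M_1(P_\tau g)\le M_{1+\beta}(g)$ for $\tau>0$. Let $\delta>0$ and $\tau=2\delta^\beta/c_\beta$. Then $P_\tau$ removes at least half of the volume of any element of $Y_1^+$ which vanishes outside $\oo{0,\delta}$. Splitting $P_tg$ at $x=\delta$, and using \eqref{P} for the upper part, we obtain
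\[
\frac12\int_0^\delta x\,P_tg\,dx\le M_1(P_tg)-M_1(P_\tau P_tg).
\]
We now commute $P_\tau$ and $P_t$. By \eqref{P}, the right-hand side equals
\[
M_1\big(P_t(g-P_\tau g)\big)\le M_1\big(P_t((1-e^{-\tau S})g)\big)\le\int_0^1x\min\{1,\tau S(x)\}\,g(x)\,dx .
\]
Since $S(x)\le k_0x^{-\beta}$, it follows that
\[
\int_0^\delta x\,P_tg\,dx\le C\int_0^1x\min\big\{1,(\delta/x)^\beta\big\}\,g(x)\,dx,\qquad\delta>0 .
\]
Multiply by $(1-p)\delta^{p-2}$ and integrate over $\delta\in\oo{0,\infty}$. As $\beta>1-p>0$,
\[
(1-p)\int_x^\infty\delta^{p-2}\,d\delta=x^{p-1},\qquad
(1-p)\int_0^\infty\delta^{p-2}\min\big\{1,(\delta/x)^\beta\big\}\,d\delta=\frac{\beta\,x^{p-1}}{\beta+p-1},
\]
and therefore
\begin{equation}\label{bdd}
M_p(P_tg)\le CM_p(g),\qquad t\ge0 .
\end{equation}

By the semigroup property, \eqref{bdd} gives $M_p(P_tg)\le CM_p(P_sg)$ for $0\le s\le t$. Averaging over $s$ and using \eqref{green} with $\sigma=\beta+p-1$, we get $M_p(P_tg)\le Ct^{-1}M_{p+\beta}(g)$. Apply this to the part of $g$ where $x^\beta<t$, and \eqref{bdd} to the remaining part. This yields
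\[
M_p(P_tg)\le C\int_0^1x^p\min\{1,x^\beta/t\}\,g(x)\,dx .
\]
The lemma follows, since $\min\{1,z\}\le\min\{1,z^a\}$ and $x^p(x^\beta/t)^a=t^{-a}x$.
\end{proof}

\subsection{Weak compactness}\label{s:wk}

\begin{lem}\label{comp}
Let $T>0$.
\begin{itemize}
\item[(i)] There is $L=L(T)$ such that, for all $n\ge2$,
\[
\sup_{t\in[0,T]}\int(w+V)f^n(t)\le L,\qquad\int_0^T\!\!\int Wf^n(t)\,dx\,dt\le L .
\]
\item[(ii)] For each $R\ge1$ and $t\in[0,T]$, the sequence $(x^qf^n(t))_n$ is uniformly integrable on $\oo{0,R}$.
\item[(iii)] $\displaystyle\lim_{\delta\to0}\ \sup_n\int_0^T\!\!\int_0^\delta x^pf^n(x,t)\,dx\,dt=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $V$ is admissible and $FV=-D$. By \eqref{id}, \eqref{mass} and (A4),
\begin{equation}\label{V}
\frac d{dt}\int Vf^n+\int V\ell^n+\int Df^n\le k_1\varrho\int(w+V)f^n .
\end{equation}

\emph{Case (a).} Let $U(x)=(x^p-x)_+$, so that $w(x)\le U(x)+2x$. Since $U(x)/x$ is non-increasing, $\tilde U\le0$. By (A5) there is $r>1$ such that
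\[
FU(y)\le\int_0^1x^p\,\Gamma(y,x)\,dx\le W(y),\qquad y\ge r .
\]
For $x<y$ we have $U(x)/x-U(y)/y\le x^{p-1}-y^{p-1}$, so (A3)(a) gives $FU(y)\le k(r)y^p$ for $y<r$. Thus $FU\le Cw+V+D$. Adding \eqref{id} with $\vartheta=U$ to twice \eqref{V}, we obtain
\[
\frac d{dt}\int(U+2V)f^n+\int(U+2V)\ell^n+\int Df^n\le C\Big(1+\int(U+2V)f^n\Big).
\]
Gronwall's inequality gives (i), together with
\begin{equation}\label{exit}
\int_0^T\!\!\int(U+2V)\,\ell^n\,dx\,dt\le C(T).
\end{equation}

\emph{Case (b).} We first bound a time integral. Choose $\sigma\in\oc{0,1}$ so small that $p'=1+\sigma-\beta<p$, and let $\vartheta(x)=x\min\{x,1\}^\sigma$. Since $\vartheta(x)/x$ is non-decreasing, $F\vartheta\le0$. Moreover $F\vartheta(y)\le-c_\sigma y^{p'}$ for $y<1$ by \eqref{drift}. Let $x\le y$. Then $\tilde\vartheta(x,y)=0$ if $x\ge1$, and $\tilde\vartheta(x,y)\le2x$ in any case, because $\vartheta$ is non-negative and $2$-Lipschitz. Using (A1) for $y<1$ and (A3)(b) for $y\ge1$, we find
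\[
K\tilde\vartheta(x,y)\le C\,\one_{\oo{0,1}}(x)\,x^py .
\]
Hence \eqref{id} and \eqref{mass} give
\[
\frac d{dt}\int\vartheta f^n+c_\sigma\int_0^1x^{p'}f^n\,dx\le C\int_0^1x^pf^n\,dx\le\frac{c_\sigma}2\int_0^1x^{p'}f^n\,dx+C .
\]
In the last step we used that, for each $\eps>0$, $x^p\le\eps x^{p'}+C(\eps)x$ on $\oo{0,1}$. As $0\le\vartheta(x)\le x$, we conclude that
\begin{equation}\label{pprime}
\int_0^T\!\!\int_0^1x^{p'}f^n\,dx\,dt\le C(T).
\end{equation}
In particular $\int_0^T\|f^n(t)\|\,dt\le C(T)$. Gronwall's inequality in \eqref{V} now gives the required bounds on $Vf^n$ and $Wf^n$.

It remains to bound the continuous function $m_n(t)=\int_0^1x^pf^n(x,t)\,dx$ pointwise. We have $M_p(G_1^n)\le2k(1)m_n^2$ by \eqref{conv}, and $M_1(H_1^n)\le k_0\varrho$ by (A3)(b). From \eqref{duh} with $R=1$ and Lemma~\ref{smooth} we infer that, for $t\in[0,T]$,
\[
m_n(t)\le C\|f_0\|+C\int_0^t\big[m_n(s)^2+(t-s)^{-a}\big]\,ds\le C(T)+C\int_0^tm_n(s)^2\,ds .
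\]
Gronwall's inequality gives $m_n(t)\le C(T)\exp\big(C\int_0^Tm_n\,ds\big)$, and this is bounded independently of $n$ by \eqref{pprime}.

\medskip
(ii) Fix $R\ge1$. For $\lambda>0$ and $t\in[0,T]$ let
\[
\eta_\lambda(t)=\sup_n\int_0^R\big(x^qf^n(x,t)-\lambda\big)_+dx,\qquad\eta(t)=\lim_{\lambda\to\infty}\eta_\lambda(t).
\]
The functions $\eta_\lambda$ are measurable, bounded by $L$, and non-increasing in $\lambda$. We have to show that $\eta=0$.

Put $C_1=2k(R)L$. In \eqref{conv} with $l=q$, we bound $(x-y)^qf^n(x-y)$ by $\lambda+((x-y)^qf^n(x-y)-\lambda)_+$. This gives
\begin{equation}\label{Gui}
\int_0^R\big(x^qG_R^n(x,s)-C_1\lambda\big)_+dx\le C_1\eta_\lambda(s).
\end{equation}
Let $\eps>0$. By (A5) for large $y$, and (A6) for the remaining $y>R$, there is $\lambda_\eps$ such that
\[
\int_0^R\big(x^q\,\Gamma(y,x)-\lambda_\eps\big)_+dx\le\eps W(y),\qquad y>R .
\]
Since $\int_R^\infty f^n\,dy\le\varrho$, it follows that
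\begin{equation}\label{Hui}
\int_0^R\big(x^qH_R^n(x,s)-\varrho\lambda_\eps\big)_+dx\le\eps\int Wf^n(s).
\end{equation}
Let $v(x)=(C_1\lambda+\varrho\lambda_\eps)x^{-q}$ on $\oo{0,R}$, so that $v\in Y_R^+$, and put
\[
u=P_t\big(\one_{\oo{0,R}}f_0\big)+\int_0^tP_sv\,ds\in Y_R^+ .
\]
By \eqref{P}, \eqref{duh}, \eqref{Gui}, \eqref{Hui} and (i),
\[
\|(f^n(t)-u)_+\|_{Y_R}\le e^{k(R)T}\int_0^t\|(G_R^n+H_R^n-v)_+\|_{Y_R}\,ds\le e^{k(R)T}\Big(C_1\int_0^t\eta_\lambda(s)\,ds+\eps L\Big).
\]
The function $x^qu$ is integrable and does not depend on $n$. Hence $\eta(t)$ is bounded by the right-hand side. Letting $\lambda\to\infty$ and $\eps\to0$, we arrive at
\[
\eta(t)\le C_1e^{k(R)T}\int_0^t\eta(s)\,ds,\qquad t\in[0,T],
\]
and so $\eta=0$.

\medskip
(iii) In case (a), $\sup_n\int_0^\delta x^pf^n(x,t)\,dx$ is bounded by $L$, and it tends to zero with $\delta$ for each $t$ by (ii). We conclude by dominated convergence. In case (b), the integral in (iii) is at most $C(T)\delta^{p-p'}$ for $\delta<1$, by \eqref{pprime}.
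\end{proof}

\subsection{Equicontinuity in time}\label{s:eq}

Let $T>0$, $R>1$ and $\eps>0$. We claim that
\begin{equation}\label{rates}
K(x,y)+\int_{I_R}\Gamma(y,z)\,dz\le C(R,\eps)\,w(y)+\eps W(y),\qquad x\in I_R,\ y>0 .
\end{equation}
Indeed, by (A5) there is $r>R$ such that the left-hand side is at most $\eps W(y)$ for $y\ge r$. For $y<r$ we have $K(x,y)\le k(r)\min\{x,y\}^p\le C(R,r)w(y)$. The integral vanishes if $y\le1/R$, and is at most $RyS(y)$ otherwise, so that (A2) completes the proof of \eqref{rates}.

Let $g\in X_p^+$ satisfy $\|g\|\le L$. Then $\int_{I_R}g\,dx\le RL$, and \eqref{conv} with $l=1$, (A2) and \eqref{rates} give
\begin{equation}\label{Qb}
\sum_{i=1}^4\int_{I_R}Q_i(g)\,dx\le C(R,T,\eps)+\eps(1+RL)\int Wg .
\end{equation}
By \eqref{app} and Lemma~\ref{comp}~(i), we therefore have
\[
\|f^n(t)-f^n(s)\|_{L^1(I_R)}\le C(R,T,\eps)|t-s|+\eps(1+RL)L,\qquad s,t\in[0,T].
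\]
As $\eps$ is arbitrary, $(f^n)$ is equicontinuous from $[0,T]$ to $L^1(I_R)$.

By Lemma~\ref{comp}~(ii) and the Dunford--Pettis theorem, $(f^n(t))$ is relatively weakly sequentially compact in $L^1(I_R)$ for all $t$ and $R$. A diagonal argument gives a subsequence, not relabelled, which converges weakly for all rational $t$ and integer $R$. Equicontinuity extends the convergence to every $t$. Thus there is $f\ge0$ such that
\begin{equation}\label{cv}
f^n(t)\rightharpoonup f(t)\quad\text{in }L^1(I_R),\qquad t\ge0,\ R>1 .
\end{equation}
The limit inherits the modulus of continuity of $(f^n)$. Hence $f\in C(\co{0,\infty};L^1(I_R))$ for all $R$, and we may take $f$ jointly measurable. Since $w$, $V$ and $W$ are bounded on each $I_R$, it follows from \eqref{mass}, Lemma~\ref{comp}~(i) and Fatou's lemma that
\begin{equation}\label{fb}
M_1(f(t))\le\varrho,\qquad\int(w+V)f(t)\le L\quad(0\le t\le T),\qquad\int_0^T\!\!\int Wf\,dx\,dt\le L .
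\end{equation}
By \eqref{Qb} and \eqref{fb}, each $Q_i(f)$ belongs to $L^1(I_R\times\oo{0,T})$.

\subsection{Passing to the limit}

\begin{lem}\label{limit}
Let $R>1$, $t\in[0,T]$, and let $\phi$ be a measurable function with $|\phi|\le\one_{I_R}$. Then
\[
\lim_{n\to\infty}\int_0^t\!\!\int\phi\,Q(f^n)\,dx\,ds=\int_0^t\!\!\int\phi\,Q(f)\,dx\,ds .
\]
\end{lem}

\begin{proof}
For $g=f^n$ and for $g=f$, Fubini's theorem gives
\begin{equation}\label{weak}
\int_0^t\!\!\int\phi\,Q(g)\,dx\,ds=\int_0^t\!\!\iint_{x<y}K\tilde\phi\,g(x,s)g(y,s)\,dx\,dy\,ds+\int_0^t\!\!\int(F\phi)\,g\,dy\,ds .
\end{equation}
Let $\eps>0$. For $y\ge R$ we have $\tilde\phi(x,y)=-\phi(x)$ and $F\phi(y)=\int_{I_R}\phi(x)\Gamma(y,x)\,dx$. By (A5) there is thus $r>R$ such that
\[
|K\tilde\phi(x,y)|\le\eps\,\one_{I_R}(x)W(y),\qquad|F\phi(y)|\le\eps W(y),\qquad y\ge r .
\]
The region $y\ge r$ therefore contributes at most $\eps(1+RL)L$ to \eqref{weak}, for $g=f^n$ as well as for $g=f$.

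On $\oo{0,r}$ the function $F\phi$ is bounded, and it vanishes on $\oo{0,1/R}$. The corresponding part of the fragmentation term converges, by \eqref{cv} and dominated convergence in $s$.

For the coagulation term, note that $\tilde\phi(x,y)=0$ if $x<y\le1/(2R)$. Hence, by (A1),
\[
|K\tilde\phi(x,y)|\le6Rk(r)\,x^py,\qquad x<y<r .
\]
By Lemma~\ref{comp}~(iii) and \eqref{fb}, there is $\delta\in\oo{0,1}$ such that the region $\{x\le\delta,\ x<y<r\}$ contributes at most $\eps$, for $g=f^n$ and for $g=f$.

There remains the bounded kernel $\Phi=\one_{\{x<y\}}K\tilde\phi$ on $\oo{\delta,r}^2$. For each $s$, the functions $x\mapsto\int_\delta^r\Phi(x,y)f^n(y,s)\,dy$ are uniformly bounded and converge pointwise, by \eqref{cv}. Egorov's theorem, Lemma~\ref{comp}~(ii) and \eqref{cv} then give
\[
\int_\delta^r\!\!\int_\delta^r\Phi\,f^n(x,s)f^n(y,s)\,dx\,dy\longrightarrow\int_\delta^r\!\!\int_\delta^r\Phi\,f(x,s)f(y,s)\,dx\,dy .
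\]
These integrals are bounded uniformly in $n$ and $s$, so we may integrate over $s\in[0,t]$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Existence}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{app}, \eqref{cv} and Lemma~\ref{limit}, for each $t\ge0$ we have
\begin{equation}\label{int}
f(x,t)=f_0(x)+\int_0^tQ(f(s))(x)\,ds\qquad\text{for a.e. }x>0 .
\end{equation}
For a.e.\ $x$, the functions $s\mapsto Q_i(f(s))(x)$ are integrable on bounded intervals. We redefine $f$ by the right-hand side of \eqref{int}. This changes each $f(t)$ on a null set only, and hence changes $Q(f)$ on a null set of $(x,t)$ only. Then, for a.e.\ $x$, the function $f(x,\cdot)$ is continuous and non-negative, and \eqref{int} holds for all $t$. Property (ii) of Definition~\ref{def} follows from \eqref{rates} and \eqref{fb}. Thus $f$ is a weak solution on $\co{0,\infty}$, and \eqref{fb} contains the stated bounds.

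Assume finally that (A3)(a) holds, $p<1$ and $h$ is unbounded. Outside $I_n$ we have
\[
U(x)+2V(x)\ge x\min\{n^{1-p}-1,\ h(n)\}.
\]
Hence $\int_0^TM_1(\ell^n)\,dt\to0$ by \eqref{exit}, and $M_1(f^n(t))\to\varrho$ by \eqref{mass}. On the other hand, by Lemma~\ref{comp}~(i), the volume of $f^n(t)$ outside $I_R$ is at most $L(R^{p-1}+1/h(R))$ for $t\in[0,T]$ and large $R$. Together with \eqref{cv}, this gives $M_1(f^n(t))\to M_1(f(t))$. Therefore $M_1(f(t))=\varrho$.
\end{proof}

\section{Homogeneous breakage functions}\label{s:hom}

\subsection{Existence}

\begin{proof}[Proof of Corollary~\ref{cor}]
We check the assumptions of Theorem~\ref{main}. Hypothesis (A2) is clear.

\emph{Hypotheses (A3) and (A6).} Under (S1), $\int_0^yx^p\,\Gamma(y,x)\,dx=S(y)y^p\int_0^1z^pB\,dz$, so (A3)(a) holds. Under (S2) we have
\[
\int_0^yx(y-x)\Gamma(y,x)\,dx=S(y)y^2\int_0^1z(1-z)B\,dz,\qquad\int_0^1x\,\Gamma(y,x)\,dx\le yS(y).
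\]
Each of (K1) and (K2) gives $x^{1-p}K(x,y)\le2k_2y$ for $x<1\le y$, so (A3)(b) holds. In both cases $z^qB(z)$ is integrable, and for $R<y<r$,
\[
\int_0^R\big(x^q\,\Gamma(y,x)-\lambda\big)_+dx\le r\int_0^1\big(C(R,r)\,z^qB(z)-\lambda\big)_+dz .
\]
This proves (A6).

\emph{Hypothesis (A4).} Let $h_1(x)=(1-x^{m-1})_+$. Under (K1) we take $h=h_1$. Then $V(x)=x-\psi(x)$, where $\psi(x)=\min\{x,x^m\}$ is non-decreasing. Hence $Vf_0$ is integrable and $\tilde V(x,y)\le\psi(x)$. For $x\le y$, we get $K\tilde V\le x^mK\le k_2w(x)y$ if $y\ge1$, and $K\tilde V\le xK\le k(1)x^py$ if $y<1$.

Under (K2) we adapt $h$ to $f_0$, in the manner of the de la Vall\'ee Poussin argument of \cite{LM}. Choose $r_j\ge1$, $j\ge1$, such that $r_{j+1}\ge er_j$ and $\int_{r_j}^\infty xf_0\,dx\le2^{-j}$, and take
\[
h(x)=h_1(x)+\sum_{j\ge1}\min\big\{1,(\ln(x/r_j))_+\big\}.
\]
Then $h$ is unbounded and locally Lipschitz, $0\le xh'(x)\le2$ a.e., and $Vf_0$ is integrable. For $x\le y$,
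\[
\tilde V(x,y)=(x+y)\big[h(x+y)-h(y)\big]+x\big[h(y)-h(x)\big]\le4x+xh(y).
\]
Hence $K\tilde V\le k_2[4xy+xV(y)]$ if $y\ge1$, and $K\tilde V\le4k(1)x^py$ if $y<1$.

\emph{Hypothesis (A5).} The condition on $K$ is part of (K1). Under (K2) it holds because $y=o(V(y))$. As for $\Gamma$, we have
\begin{equation}\label{tail}
\int_0^Rx^q\,\Gamma(y,x)\,dx=S(y)y^q\int_0^{R/y}z^qB(z)\,dz,\qquad y>R,
\end{equation}
and the last integral tends to zero as $y\to\infty$. Under (S2), \eqref{tail} is therefore $o(y)$. Under (S1), since $h-h_1$ is non-decreasing,
\[
D(y)\ge S(y)y^m\int_0^1\big[\min\{zy^{1-m},z^m\}-z\big]B(z)\,dz,\qquad y\ge1 .
\]
This integral is non-decreasing in $y$ and positive for $y=2$. As $q=p\le m$, we get $S(y)y^q\le CD(y)$ for $y\ge2$, so that \eqref{tail} is $o(W(y))$.

Theorem~\ref{main} now applies, and it gives conservation of volume under (K2) and (S1).
\end{proof}

\subsection{Non-existence and loss of matter}

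From now on the assumptions of Theorem~\ref{sharp} are in force. Since $p\ge0$, (A1) and either of (K1), (K2) give $K(x,y)\le Cw(y)$ for $x<1$ and $y>0$. Thus
\begin{equation}\label{loss}
\Lambda(g)(x)\le C\|g\|,\qquad0<x<1,\ g\in X_p^+ .
\end{equation}
Definition~\ref{def} does not require $\|f(t)\|$ to be locally bounded, so we first locate an interval on which it is.

\begin{lem}\label{lower}
Let $f$ be any weak solution of \eqref{cfe}--\eqref{in} on $\co{0,T}$. There are $0<t_1<t_2<T$ such that $\|f(t)\|$ is bounded on $[t_1,t_2]$ and the following holds.
\begin{itemize}
\item[(i)] If $\gamma\ge0$, there are $c,r>0$ such that $f(x,t_2)\ge cx^\alpha$ for a.e.\ $x\in\oo{0,r}$.
\item[(ii)] If $\gamma<0$, then $\liminf_{\eps\to0}J_\eps(f)>0$, where
\[
J_\eps(f)=\int_{t_1}^{t_2}\!\!\int_\eps^1f(y,t)\int_0^\eps x\,\Gamma(y,x)\,dx\,dy\,dt .
\]
\end{itemize}
\end{lem}

\begin{proof}
By Definition~\ref{def}~(i) and Fatou's lemma, $t\mapsto\|f(t)\|$ is lower semicontinuous. It is finite everywhere, so by Baire's theorem it is bounded on some interval $[t_1,t_2]\subset\oo{0,T}$ with $t_1<t_2$. By \eqref{loss} there is $\kappa>0$ such that $\Lambda(f)\le\kappa$ on $\oo{0,1}\times[t_1,t_2]$.

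By Definition~\ref{def}, for a.e.\ $x$ the four terms $Q_i(f(\cdot))(x)$ are locally integrable on $\co{0,T}$, and $f(x,\cdot)$ is locally absolutely continuous. Moreover $A(x,t)=tS(x)+\int_0^t\Lambda(f(s))(x)\,ds$ is finite. Dropping $Q_1$, we obtain
\begin{equation}\label{mild}
f(x,t)\ge e^{-A(x,t)}f_0(x)+\int_0^te^{A(x,s)-A(x,t)}Q_4(f(s))(x)\,ds .
\end{equation}
Choose $r\in\oo{0,1}$ such that $\int_r^\infty f_0\,dx>0$. The first term in \eqref{mild} shows that
\[
\nu(s)=(\alpha+2)\int_r^\infty y^{\gamma-\alpha-1}f(y,s)\,dy>0,\qquad0\le s<T .
\]
The second term then gives
\begin{equation}\label{pos}
f(x,t)\ge x^\alpha\int_0^te^{A(x,s)-A(x,t)}\nu(s)\,ds>0\qquad\text{for a.e. }x\in\oo{0,r}\text{ and all }t\in\oo{0,T}.
\end{equation}

(i) If $\gamma\ge0$, then $A(x,t_2)-A(x,s)\le(1+\kappa)(t_2-t_1)$ for $x<1$ and $s\in[t_1,t_2]$. The claim follows from \eqref{pos}.

(ii) Let $\beta=-\gamma>0$ and $c=\beta/(\alpha+2+\beta)$. A direct computation gives $F(x^{1+\beta})(y)=-cy$. For $t\in[t_1,t_2]$ define
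\[
\varphi(x,t)=x\big(c(t_2-t)-x^\beta\big)_+ .
\]
Where $y^\beta<c(t_2-t)$ we have $\partial_t\varphi(y,t)=-cy$ and $F\varphi(y,t)=cy$. Where $y^\beta>c(t_2-t)$ we have $\partial_t\varphi=0$ and $F\varphi\ge0$. Hence $\partial_t\varphi+F\varphi\ge0$ a.e.

The function $g=e^{\kappa(t-t_1)}f$ satisfies
\[
\partial_tg(x,t)\ge\int_x^1\Gamma(y,x)g(y,t)\,dy-S(x)g(x,t)\qquad\text{a.e. in }\oo{0,1}\times\oo{t_1,t_2}.
\]
Multiply by $\varphi$ and integrate, first over $[t_1,t_2]$ and then over $\oo{\eps,1}$. Since $\varphi(\cdot,t_2)=0$, we get
\[
-\int_\eps^1\varphi(x,t_1)f(x,t_1)\,dx\ge\int_{t_1}^{t_2}\!\!\int_\eps^1g(y,t)\Big[(\partial_t\varphi+F\varphi)(y,t)-\int_0^\eps\varphi(x,t)\Gamma(y,x)\,dx\Big]dy\,dt,
\]
all these integrals being finite. As $\varphi(x,t)\le c(t_2-t_1)x$, it follows that
\[
c(t_2-t_1)e^{\kappa(t_2-t_1)}J_\eps(f)\ge\int_\eps^1\varphi(x,t_1)f(x,t_1)\,dx .
\]
By \eqref{pos}, the right-hand side has a positive limit as $\eps\to0$.
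\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The kernel \eqref{power} has the form \eqref{homog} with $B(z)=(\alpha+2)z^\alpha$. It satisfies (S1) in case (i), and (S2) with $\beta=-\gamma$ in case (ii). Existence in these two cases follows from Corollary~\ref{cor}.

We next prove the loss of matter in case (ii), for the solution $f$ obtained in \eqref{cv}. Fix $T>0$, and let $[t_1,t_2]\subset\oo{0,T}$ be given by Lemma~\ref{lower}. For $\eps\in\oo{0,1}$ take $\vartheta(x)=x\one_{\{x>\eps\}}$ in \eqref{id}. We have
\[
\tilde\vartheta(x,y)\le x\one_{\{x\le\eps\}}+y\one_{\{y\le\eps\}},\qquad F\vartheta(y)=-\one_{\{y>\eps\}}\int_0^\eps x\,\Gamma(y,x)\,dx .
\]
By \eqref{loss} and Lemma~\ref{comp}~(i), the coagulation term in \eqref{id} is at most $\int_0^\eps xf^n\Lambda(f^n)\,dx\le CL^2\eps^{1-p}$. Hence
\[
\int_\eps^\infty xf^n(x,T)\,dx+J_\eps(f^n)\le M_1(f_0)+CTL^2\eps^{1-p}.
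\]
By \eqref{cv} and Fatou's lemma, the same inequality holds for $f$. Letting $\eps\to0$ and using Lemma~\ref{lower}~(ii), we obtain $M_1(f(T))<M_1(f_0)$.

To prove (iii), suppose that $f$ is a weak solution on some interval $\co{0,T}$. There are two cases. If $\gamma\ge0$ and $\alpha\le-1-p$, then Lemma~\ref{lower}~(i) gives $M_p(f(t_2))=\infty$, which contradicts $f(t_2)\in X_p$. If $p-1\le\gamma<0$, then $y^{1+\gamma}\le y^p$ on $\oo{0,1}$. Since $\|f(t)\|$ is bounded on $[t_1,t_2]$, dominated convergence gives
\[
J_\eps(f)=\int_{t_1}^{t_2}\!\!\int_\eps^1\Big(\frac\eps y\Big)^{\alpha+2}y^{1+\gamma}f(y,t)\,dy\,dt\longrightarrow0\qquad\text{as }\eps\to0 .
\]
This contradicts Lemma~\ref{lower}~(ii), and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Banasiak and W. Lamb. Analytic fragmentation semigroups and continuous coagulation-fragmentation equations with unbounded rates. \textit{J. Math. Anal. Appl.}, 391: 312--322, 2012.

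\bibitem{BLL} J. Banasiak, W. Lamb, and Ph. Lauren\c cot. \textit{Analytic Methods for Coagulation-Fragmentation Models}, Volumes I and II. CRC Press, Boca Raton, 2019.

\bibitem{Bar} P.K. Barik. Existence of mass-conserving weak solutions to the singular coagulation equation with multiple fragmentation. arXiv:1811.06161, 2018.

\bibitem{Can} J.A. Ca\~nizo. \textit{Some problems related to the study of interaction kernels: coagulation, fragmentation and diffusion in kinetic and quantum equations}. PhD thesis, Universidad de Granada, 2006.

\bibitem{CW} C. Cueto Camejo and G. Warnecke. The singular kernel coagulation equation with multifragmentation. arXiv:1210.1571, 2012.

\bibitem{dC} F.P. da Costa. Existence and uniqueness of density conserving solutions to the coagulation-fragmentation equations with strong fragmentation. \textit{J. Math. Anal. Appl.}, 192: 892--914, 1995.

\bibitem{DB} F.S. De Blasi. On a property of the unit sphere in a Banach space. \textit{Bull. Math. Soc. Sci. Math. R. S. Roumanie}, 21: 259--262, 1977.

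\bibitem{ELMP} M. Escobedo, Ph. Lauren\c cot, S. Mischler, and B. Perthame. Gelation and mass conservation in coagulation-fragmentation models. \textit{J. Differential Equations}, 195: 143--174, 2003.

\bibitem{Fil} A.F. Filippov. On the distribution of the sizes of particles which undergo splitting. \textit{Theory Probab. Appl.}, 6: 275--294, 1961.

\bibitem{FG} N. Fournier and J.-S. Giet. On small particles in coagulation-fragmentation equations. \textit{J. Statist. Phys.}, 111: 1299--1329, 2003.

\bibitem{GKW} A.K. Giri, J. Kumar, and G. Warnecke. The continuous coagulation equation with multiple fragmentation. \textit{J. Math. Anal. Appl.}, 374: 71--87, 2011.

\bibitem{GLW} A.K. Giri, Ph. Lauren\c cot, and G. Warnecke. Weak solutions to the continuous coagulation equation with multiple fragmentation. \textit{Nonlinear Anal.}, 75: 2199--2208, 2012. arXiv:1101.4169.

\bibitem{Haas} B. Haas. Loss of mass in deterministic and random fragmentations. \textit{Stochastic Process. Appl.}, 106: 245--277, 2003.

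\bibitem{L00} Ph. Lauren\c cot. On a class of continuous coagulation-fragmentation equations. \textit{J. Differential Equations}, 167: 245--274, 2000.

\bibitem{L18} Ph. Lauren\c cot. Mass-conserving solutions to coagulation-fragmentation equations with nonintegrable fragment distribution function. \textit{Quart. Appl. Math.}, 76: 767--785, 2018.

\bibitem{L19} Ph. Lauren\c cot. Mass-conserving solutions to coagulation-fragmentation equations with balanced growth. arXiv:1901.08313, 2019.

\bibitem{LM} Ph. Lauren\c cot and S. Mischler. From the discrete to the continuous coagulation-fragmentation equations. \textit{Proc. Roy. Soc. Edinburgh Sect. A}, 132: 1219--1248, 2002.

\bibitem{MZ} E.D. McGrady and R.M. Ziff. ``Shattering'' transition in fragmentation. \textit{Phys. Rev. Lett.}, 58: 892--895, 1987.

\bibitem{Mel} Z.A. Melzak. A scalar transport equation. \textit{Trans. Amer. Math. Soc.}, 85: 547--560, 1957.

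\bibitem{Ste} I.W. Stewart. A global existence theorem for the general coagulation-fragmentation equation with unbounded kernels. \textit{Math. Methods Appl. Sci.}, 11: 627--648, 1989.

\end{thebibliography}

\end{document}
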